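\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ab}{(\alpha,\beta)}
\newcommand{\ba}{\bar\alpha}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{On dually flat Finsler metrics on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dually flat Finsler metrics extend the Hessian metrics of information geometry. We determine all the non-Riemannian ones on closed manifolds of dimension $n\geq2$: the manifold is a Euclidean space form, and the square of the metric is the square of a Minkowski norm plus the Hessian of a function. No special form of the metric, no curvature condition and no compatibility of the adapted charts is assumed. The proof rests on two local results. Wherever a dually flat Finsler metric is not Riemannian, it determines a canonical dually flat Riemannian metric, and its adapted coordinates are unique up to affine transformations.
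\end{abstract}

\section{Introduction}
Dually flat Riemannian metrics were introduced by S.-I. Amari and H. Nagaoka to describe the geometry of families of probability distributions \cite{AN}. Z. Shen carried the notion over to Finsler geometry \cite{Shen}. A Finsler metric $F$ is {\it locally dually flat} if every point has a coordinate neighborhood on which
\begin{equation}\label{df}
[F^2]_{x^ky^l}y^k=2[F^2]_{x^l}.
\end{equation}
Coordinates with this property are called {\it adapted}. For a Riemannian metric, (\ref{df}) says that the fundamental tensor is locally the Hessian of a function.

The definition asks for no relation between two adapted charts, and in the Riemannian case there need be none. R. Bryant, extending the analytic result of Amari and J. Armstrong \cite{AA}, proved that {\it every smooth Riemannian metric on a surface is locally dually flat} \cite{Bry}. In particular, every closed surface carries such metrics.

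Non-Riemannian solutions of (\ref{df}) have mostly been studied locally and within special classes. X. Cheng, Z. Shen and Y. Zhou treated Randers metrics $F=\alpha+\beta$ \cite{CSZ}, Q. Xia treated $\ab$-metrics $F=\alpha\phi(\beta/\alpha)$ \cite{Xia}, and L. Huang and X. Mo treated orthogonally invariant metrics \cite{HM}. Here $\alpha$ is a Riemannian metric and $\beta$ is a $1$-form. C. Yu found a Riemannian metric behind the first two characterizations \cite{Yu1,Yu2}: {\it if $n\geq3$ and $\phi'(0)\neq0$, the data $\ab$ of a non-trivial dually flat $\ab$-metric can be deformed so that $\alpha$ becomes dually flat.} See \cite{Yu3} for further constructions.

These works leave three basic questions. Is there a dually flat Riemannian metric behind {\it every} dually flat Finsler metric? Does the Finsler metric determine an affine structure? Which of the many local solutions exist on closed manifolds? This paper answers all three. The main result is the following.

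\begin{theorem}\label{main1}
Let $F$ be a Finsler metric on a closed connected manifold $M$ of dimension $n\geq2$. Suppose that $F$ is not Riemannian. Then $F$ is locally dually flat if and only if $M$ can be identified with a Euclidean space form $\RR^n/\Gamma$ in such a way that
\begin{equation}\label{normal}
F^2(x,y)=F_0^2(y)+f_{x^ix^j}(x)y^iy^j,
\end{equation}
where $F_0$ is a non-Euclidean Minkowski norm invariant under the linear parts of $\Gamma$, and $f$ is a smooth $\Gamma$-invariant function.
\end{theorem}

The hypothesis only requires one tangent norm to be non-Euclidean. It follows that {\it a closed manifold of dimension $n\geq2$ admits a non-Riemannian locally dually flat Finsler metric if and only if it admits a flat Riemannian metric}. On every other closed manifold, for instance on a sphere or a surface of higher genus, each locally dually flat Finsler metric is Riemannian. It also follows that {\it a non-Riemannian locally dually flat Randers metric on a closed manifold of dimension $n\geq2$ is locally Minkowskian}. Compactness cannot be replaced by completeness, even for homogeneous metrics. These statements are proved in Section \ref{s7}.

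The first two questions are local. Let $\hat L(x,\eta)$ be the Fourier transform of $L:=F^2$ in the variable $y$. It is smooth for $\eta\neq0$. Put $\rho:=\mathrm{Re}\,\hat L+\mathrm{Im}\,\hat L$ and
\begin{equation}\label{abar}
\bar a_{ij}(x):=\int_{S^{n-1}}|\rho(x,\eta)|\,\eta_i\eta_j\ud\eta,\qquad \ba:=\sqrt{\bar a_{ij}y^iy^j}.
\end{equation}
Denote by $U$ the open set of points at which the norm $F(x,\cdot)$ is not Euclidean.

\begin{theorem}\label{main2}
For any Finsler metric $F$, (\ref{abar}) defines a locally Lipschitz tensor field, which is positive definite on $U$ and zero elsewhere. In every coordinate system adapted to $F$, $\bar a_{ij}$ is locally the Hessian of a $C^2$ function.
\end{theorem}

For an $\ab$-metric, symmetry forces $\ba^2$ to be a combination of $\alpha^2$ and $\beta^2$ whose coefficients depend only on $\|\beta\|_\alpha$. So (\ref{abar}) is a deformation of the kind used by Yu, but it makes sense for all Finsler metrics.

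\begin{theorem}\label{main3}
Let $F$ be a locally dually flat Finsler metric in dimension $n\geq2$. On $U$, any two adapted coordinate systems differ locally by an affine transformation.
\end{theorem}

The key point is that the Fourier transform turns (\ref{df}) into a first order equation, which says that $\rho$ is a density on the space of hyperplanes. Unlike (\ref{df}), this equation survives taking absolute values. Densities on hyperplanes go back to the work of Busemann and Pogorelov on Hilbert's fourth problem \cite{Pog}, and fiberwise Fourier transforms were used in that setting by J. C. \'Alvarez Paiva and E. Fernandes \cite{AF}. Our convexity argument adapts the one for Hessian manifolds of H. Shima and K. Yagi \cite{SY}. The last step of the proof of Theorem \ref{main1}, taken when $\Gamma$ is already known to be crystallographic, follows an argument of \'Alvarez Paiva and J. Barbosa Gomes for periodic projectively flat metrics \cite{AB}.

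\section{Preliminaries}\label{s2}
Finsler metrics are assumed smooth and strongly convex on $TM\setminus\{0\}$, but not reversible, and $n\geq2$ throughout. We write $L=F^2$.

\begin{lemma}
A coordinate system is adapted if and only if
\begin{equation}\label{john}
L_{x^iy^j}=L_{x^jy^i}.
\end{equation}
\end{lemma}
\begin{proof}
Differentiating (\ref{df}) gives $L_{x^my^l}+y^kL_{x^ky^ly^m}=2L_{x^ly^m}$, whose skew part is (\ref{john}). Conversely, contract (\ref{john}) with $y^i$.
\end{proof}

For a function $\varphi(\eta)$ positively homogeneous of degree $-n$, let $\oint\varphi$ be its integral over $S^{n-1}$. Recall that $\oint\varphi\circ A=|\det A|^{-1}\oint\varphi$ for $A\in GL(n,\RR)$. Also $\oint\partial_{\eta_k}\varphi=0$ if $\varphi$ is locally Lipschitz on $\RR^n\setminus\{0\}$ and homogeneous of degree $1-n$.

The transform $\hat L=\int L(x,y)e^{-\sqrt{-1}\,\eta(y)}\ud y$ is taken in the sense of tempered distributions. For $\eta\neq0$ it is smooth and homogeneous of degree $-n-2$ \cite[\S7.1]{Hor}, and it depends smoothly on $x$. Under a change of frame, $\rho\ud\eta$ transforms as a density on $T_x^*M\setminus\{0\}$.

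\begin{lemma}\label{rho}
$\rho(x,\cdot)\equiv0$ if and only if $L(x,\cdot)$ is a quadratic form. Moreover,
\begin{equation}\label{moment}
\oint\rho\,\eta_i\eta_j=0.
\end{equation}
\end{lemma}
\begin{proof}
The even and odd parts of $\rho$ are $\mathrm{Re}\,\hat L$ and $\mathrm{Im}\,\hat L$. So $\rho\equiv0$ means that $\hat L$ is supported at the origin, i.e., that $L$ is a polynomial. Next, $-\eta_i\eta_j\hat L$ is the transform of $L_{y^iy^j}$, which is smooth away from $0$ and homogeneous of degree zero. Such a transform has mean zero on the sphere \cite[Ch.~III, \S3]{Stein}.
\end{proof}

Given a linear connection $\nabla$, write $\rho$ in a parallel frame along a curve with velocity $u$ and differentiate. The result is
$$\nabla_u\rho=u^i\left(\rho_{x^i}+\Gamma^m_{ik}\eta_m\rho_{\eta_k}+\Gamma^k_{ik}\rho\right).$$
We call $\nabla$ {\it compatible} if
\begin{equation}\label{comp}
(\nabla_u\rho)(\eta)=0\quad\mbox{whenever}\quad\eta(u)=0.
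\end{equation}
The Fourier transform of (\ref{john}) gives $\eta_j\rho_{x^i}=\eta_i\rho_{x^j}$. Hence {\it the flat connection of an adapted chart is compatible}. Compatibility is preserved when connections are patched by a partition of unity. The difference $K$ of two compatible torsion-free connections satisfies $K^m_{ik}=K^m_{ki}$ and
\begin{equation}\label{K}
u^i\left(K^m_{ik}\eta_m\rho_{\eta_k}+K^k_{ik}\rho\right)=0\quad\mbox{whenever}\quad\eta(u)=0.
\end{equation}

Call a nonzero vector $y\in T_xM$ {\it active} if $\rho(x,\cdot)$ does not vanish identically on $y^\perp=\{\eta:\eta(y)=0\}$. The active vectors form an open cone, symmetric about the origin, which is nonempty exactly when $x\in U$. Define
\begin{equation}\label{N}
N(y,u):=\oint|\rho(\eta)|\,|\eta(u)|^3\,\delta(\eta(y))=\frac1{|y|}\int_{S^{n-1}\cap y^\perp}|\rho(\eta)|\,|\eta(u)|^3\ud\eta,
\end{equation}
where $\delta$ is the Dirac function. The first expression shows that $N$ is independent of the frame. The second shows that $N$ is continuous, depends only on $u$ modulo $y$, and satisfies
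\begin{equation}\label{Nbound}
N(y,u)\leq C|u|^3/|y|
\end{equation}
over compact subsets of $M$. If $y$ is active and $u\notin\RR y$, then $N(y,u)>0$.

\begin{lemma}\label{transport}
Along a geodesic $c$ of a compatible connection, $N(\dot c,u)$ is constant for every parallel field $u$. If $\dot c(0)$ is active, then $c$ stays in $U$.
\end{lemma}
\begin{proof}
In a parallel frame $\dot c$ and $u$ are constant. By (\ref{comp}), so is the restriction of $\rho$ to $\dot c^\perp$.
\end{proof}

Besides Bieberbach's theorem, we use three classical results.
\begin{itemize}
\item (\L ojasiewicz \cite{Loj}) Every gradient trajectory of a real analytic function on the round sphere converges to a critical point.
\item (Perron, see \cite[Ch.~X]{Har}) If $A(t)$ is continuous and tends to a symmetric matrix $A$ as $t\to\infty$, then each eigenvalue of $A$ equals $\lim t^{-1}\log|u(t)|$ for some nonzero solution of $\dot u=A(t)u$.
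\item (Vey \cite{Vey}) If a discrete group of affine transformations acts properly and cocompactly on a convex domain containing no line, then the domain is a cone.
\end{itemize}

\section{Proof of Theorem \ref{main2}}\label{s3}
The integrand of (\ref{abar}) has degree $-n$ and $|\rho|\ud\eta$ is a density, so $\bar a$ is a tensor. It is locally Lipschitz because $\rho$ is smooth. By Lemma \ref{rho} it vanishes outside $U$. At a point of $U$, $\rho$ is nonzero on an open set of covectors, so $\bar a$ is positive definite.

Take adapted coordinates on a ball centered at $0$. By (\ref{comp}), $\rho(\cdot,\eta)$ is constant on the hyperplane sections $\eta(x)=\mathrm{const}$. Thus for $|\eta|=1$,
\begin{equation}\label{h}
\rho(x,\eta)=h(\eta,\eta(x)),\qquad h(\eta,s):=\rho(s\eta,\eta).
\end{equation}
The function
$$\psi(x):=\int_{S^{n-1}}\int_0^{\eta(x)}(\eta(x)-s)\,|h(\eta,s)|\ud s\ud\eta$$
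is $C^2$, and $\psi_{x^ix^j}=\bar a_{ij}$. \qed

\section{Solutions of equation (\ref{K})}\label{s4}
Theorem \ref{main3} would be immediate if (\ref{K}) forced $K=0$. It does not (Example \ref{ex4}), so we determine the exceptions.

In this section we work in one tangent space, at a point of $U$. We use the inner product $\ip{\cdot}{\cdot}=\bar a$ to identify vectors and covectors. For a unit vector $e$ and a number $\mu$, put
\begin{equation}\label{T}
T_\mu(u,v):=(1-3\mu)\ip ue\ip ve e+\mu\big(\ip ue v+\ip ve u+\ip uv e\big).
\end{equation}
Thus $T_\mu(e,e)=e$, $T_\mu(e,z)=\mu z$ and $T_\mu(z,z')=\mu\ip z{z'}e$ for $z,z'\perp e$.

\begin{theorem}\label{sol}
Suppose that (\ref{K}) has a symmetric solution $K\neq0$. Then $K=\lambda T_\mu$ for some unit vector $e$, some $\lambda>0$ and
$$\mu\in\left\{\frac{p+1}{2p+3}:p=1,2,\dots\right\}\cup\left\{\frac12\right\}.$$
The function $\rho$ is odd, vanishes exactly on $e^\perp$, and satisfies $\rho(e+z)=\rho(e)r_\mu(|z|)$ for $z\perp e$, where $r_\mu>0$ depends only on $\mu$ and $n$. Every symmetric solution of (\ref{K}) is a multiple of $K$.
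\end{theorem}

Write $K_u=K(u,\cdot)$, and define the vector $\tau$ by $\ip\tau u=\tr K_u$.

\begin{lemma}
$\ip{K(u,v)}w$ is totally symmetric.
\end{lemma}
\begin{proof}
Equation (\ref{K}) says that $\partial_{\eta_k}(K^m_{ik}\eta_m\eta_j\rho)$ is symmetric in $i,j$. The same holds almost everywhere with $|\rho|$ in place of $\rho$. Multiply by $\eta_l$, apply $\oint$ and integrate by parts. We find that $K^m_{il}\bar a_{mj}$ is symmetric in $i,j$.
\end{proof}

Equation (\ref{K}) now reads
\begin{equation}\label{K2}
\ip{K(\eta,u)}{\grad\rho}+\ip\tau u\rho=0\qquad(u\perp\eta).
\end{equation}
It is also satisfied by $\rho(-\eta)$. Let $\varrho$ be the even or the odd part of $\rho$, chosen so that $\varrho\not\equiv0$. It satisfies (\ref{K2}), and its zero set is symmetric. In the next four lemmas, $N$ and the word ``active'' refer to $\varrho$. Put $Q(y):=\ip{K(y,y)}y$.

\begin{lemma}\label{idem}
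There are a unit vector $e$ and $\lambda>0$ such that $K(e,e)=\lambda e$ and all eigenvalues of $K_e$ are at least $\lambda/3$. If $e$ is active, then $K_e=\lambda/3$ on $e^\perp$.
\end{lemma}
\begin{proof}
Consider the system
$$\dot y=K_\theta y,\qquad\dot u=K_\theta u,\qquad\dot\eta=-K_\theta\eta,\qquad\theta:=y/|y|.$$
It preserves $\ip\eta y$ and $\ip\eta u$. If $\eta\perp y$, then $\frac{\mathrm d}{\mathrm dt}\varrho(\eta)=(\tr K_\theta)\varrho(\eta)$ by (\ref{K2}). This cancels the Jacobian of the linear map $\eta(0)\mapsto\eta(t)$, so $N(y,u)$ is constant. Moreover $(\log|y|)^{\textstyle\cdot}=Q(\theta)$, and $\theta$ follows the gradient flow of $Q/3$ on the unit sphere.

The active cone is open and symmetric, and $Q$ is a nonzero odd polynomial. So we can take $y(0)$ active with $Q(y(0))>0$. By \L ojasiewicz's theorem $\theta(t)$ tends to a critical point $e$. Then $K(e,e)=\lambda e$ with $\lambda=Q(e)>0$, and $t^{-1}\log|y|\to\lambda$. A solution $u$ is either a multiple of $y$, or satisfies $|u|^3\geq c|y|$ with $c>0$ by (\ref{Nbound}). Perron's theorem gives the first assertion.

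If $e$ is active and $K_ez=\mu z$ with $0\neq z\perp e$, take $y=\exp(\lambda t)e$ and $u=\exp(\mu t)z$. Then $N(y,u)=\exp((3\mu-\lambda)t)N(e,z)$, so $3\mu=\lambda$.
\end{proof}

We rescale $K$ so that $\lambda=1$.

\begin{lemma}\label{uc}
$\varrho(e)\neq0$. If $\Pi$ is a $2$-plane containing $e$, then $\varrho$ does not vanish on any nonempty open subset of $\Pi$.
\end{lemma}
\begin{proof}
By (\ref{K2}) and Euler's identity there is a function $\sigma(\eta)$ such that
$$H(\eta)\begin{pmatrix}\grad\varrho\\ \sigma\end{pmatrix}=-\varrho\begin{pmatrix}\tau\\ n+2\end{pmatrix},\qquad H(\eta):=\begin{pmatrix}K_\eta&\eta\\ \eta^T&0\end{pmatrix}.$$
Since $K_e>0$, the symmetric matrix $H(e)$ has signature $(n,1)$. In particular $|\grad\varrho|\leq C|\varrho|$ near $e$. So near $e$, $\varrho$ vanishes everywhere or nowhere.

Let $\Pi$ be spanned by $e$ and $z$. We have $H(se+z)=H(e)(s+J)$, where $J=H(e)^{-1}H(z)$ is self-adjoint for the Lorentzian form $H(e)$. A real eigenvalue of $J$ which is not semisimple has a null eigenvector. Eigenvectors of distinct eigenvalues are orthogonal, while independent null vectors never are. Hence there is at most one such eigenvalue. Therefore $r(s)=\varrho(se+z)$ satisfies $r'=R(s)r$ with a rational function $R$ having at most one multiple real pole.

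Suppose that $R$ has at most a simple pole at $s_1$ and that $r$ vanishes there to infinite order. Then $|r'|\leq C|r|/|s-s_1|$ forces $r=0$ near $s_1$. It follows that, on the projective line of $\Pi$, the interior of the zero set of $\varrho$ has at most one boundary point. A circle minus a point is connected, so this interior is either empty or the whole projective line.

If $\varrho(e)=0$, the second case would hold for every $\Pi$, and $\varrho\equiv0$. Hence $\varrho(e)\neq0$ and the first case always holds.
\end{proof}

\begin{lemma}
$K_e$ is a scalar $\mu\geq1/3$ on $e^\perp$.
\end{lemma}
\begin{proof}
Suppose that it is not a scalar. Then $e$ is not active by Lemma \ref{idem}, so $\varrho=0$ on $e^\perp$. There are also $z\in e^\perp$ and $u\perp z$ with $\ip{K_ez}u\neq0$. Extend $u$ to a field $u(\eta)\perp\eta$ near $z$. The field $K(\eta,u(\eta))$ is transverse to $e^\perp$ at $z$, and along it (\ref{K2}) is a linear homogeneous ODE for $\varrho$. So $\varrho=0$ near $z$, contrary to Lemma \ref{uc}.
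\end{proof}

\begin{lemma}\label{pearson}
$Q=0$ on $e^\perp$. Moreover $\mu=\frac12$, or $\mu=\frac{p+1}{2p+3}$ where $p\geq0$ is the order of vanishing of $\varrho$ along $e^\perp$.
\end{lemma}
\begin{proof}
Let $\kappa\geq0$ be the maximum of $Q$ on the unit sphere of $e^\perp$, attained at $w$. The first and second order conditions give $K(w,w)=\mu e+\kappa w$ and $\ip{K_wz}z\leq\kappa/2$ for unit vectors $z\perp e,w$. Hence
\begin{equation}\label{trace}
\ip\tau w\leq n\kappa/2.
\end{equation}
Put
$$b=1-2\mu,\qquad\ell=nb+1-\mu,\qquad P(t)=\mu+\kappa t+bt^2.$$
For $\eta=e+tw$ and $u=w-te$ we have $K(\eta,u)=P(t)w-(1-\mu)t\eta$. Since $\ip\tau e=1+(n-1)\mu$, (\ref{K2}) becomes the following equation for $r(t)=\varrho(e+tw)$:
\begin{equation}\label{ode}
Pr'+(\ell t+\ip\tau w)r=0.
\end{equation}
By homogeneity $r\to0$ as $t\to\pm\infty$. By Lemma \ref{uc}, $r$ vanishes on no interval.

Suppose that $P$ has a real zero. Then $P$ has two simple zeros, or a double zero, or degree one. Accordingly, on each component of $\{P\neq0\}$, $r$ is a nonzero multiple of
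$$|t-t_1|^{p_1}|t-t_2|^{p_2},\qquad|t-t_1|^{p_1}\exp\frac{\gamma}{t-t_1},\qquad\mbox{or}\qquad|t-t_1|^{p_1}\exp(\gamma t),$$
with the same constants $p_i,\gamma$ on all components. As $r$ is bounded, $\gamma=0$ and $p_i\geq0$. This contradicts $r\to0$.

So either $b=\kappa=0$, and we are done, or $b>0$ and $P>0$. In the latter case
$$r=\mathrm{const}\cdot P^{-\frac{\ell}{2b}}\exp\left(\gamma\int_0^t\frac{\mathrm dt}{P}\right),\qquad\gamma=\frac{\ell\kappa}{2b}-\ip\tau w.$$
As $s\to0^\pm$ we get
$$|\varrho(se+w)|=|s|^{-n-2}|r(1/s)|\sim C_\pm|s|^p,\qquad p=\frac\ell b-n-2=\frac{3\mu-1}{1-2\mu},$$
where $C_\pm>0$ and $C_+/C_-=\exp(\gamma\int_\RR P^{-1})$. Since $\varrho$ is smooth at $w$, $p$ is a nonnegative integer and $C_+=C_-$. Thus $\gamma=0$, that is,
$$\ip\tau w=\left(\frac n2+\frac{1-\mu}{2b}\right)\kappa.$$
By (\ref{trace}), $\kappa=0$. As $Q$ is odd, it vanishes on $e^\perp$.
\end{proof}

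\begin{proof}[Proof of Theorem \ref{sol}]
The lemmas show that $K=\lambda T_\mu$. Now (\ref{ode}) holds for every unit vector $w\perp e$, with $\kappa=\ip\tau w=0$, and it applies to both $\rho(\eta)$ and $\rho(-\eta)$. So $\rho(\pm(e+z))=\rho(\pm e)r_\mu(|z|)$, where $r_\mu>0$ is the solution of (\ref{ode}) with $r_\mu(0)=1$. By (\ref{moment}), $\oint\rho\,\ip\eta e^2=0$, which gives $\rho(-e)=-\rho(e)$. Hence $\rho$ is odd, its zero set is $e^\perp$, and $p\geq1$ in Lemma \ref{pearson}.

Finally, $\rho$ determines $e$ up to sign. It also determines $\mu$, because $-r_\mu''(0)=(n+1)/\mu-2n-1$. Applying what we have proved to any other nonzero solution shows that it is a multiple of $T_\mu$.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{s5}
Let $\nabla^1,\nabla^2$ be the flat connections of two adapted charts. Suppose that $K=\nabla^2-\nabla^1$ is nowhere zero on a connected open subset of $U$. We work on this set, where $K=\lambda T_\mu$ by Theorem \ref{sol}.

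\begin{lemma}\label{smooth}
$\bar a$, $e$ and $\lambda$ are smooth, and $\mu$ is constant. In all orthonormal frames with first vector $e$, $\rho$ is one and the same function.
\end{lemma}
\begin{proof}
Let $B$ be self-adjoint with $\ip{BK(u,v)}w$ totally symmetric. Then $B$ commutes with every $K_u$. Commuting with $K_e$ makes $e$ an eigenvector of $B$. Since $K_ze=\lambda\mu z$ for $z\perp e$, $B$ is a scalar. So the line $\RR\bar a$ is the solution space of a linear system of constant rank with smooth coefficients, and the conformal class of $\bar a$ is smooth.

The $1$-form $\tr K_u$ is smooth and is a positive multiple of $\ip eu$. Hence the direction of $e$ is smooth. By Theorem \ref{sol}, $\bar a_{ij}$ is $\pm2$ times the integral of $\rho\,\eta_i\eta_j$ over the hemisphere $\eta(e)>0$, so it is smooth. Then $e,\lambda,\mu$ are smooth, and $\mu$ is constant since its range is countable. The identity $\bar a(e,e)=1$ fixes $|\rho(e)|$, and the sign of $\rho(e)$ is constant by continuity.
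\end{proof}

Let $D$ be the Levi-Civita connection of $\ba$.

\begin{lemma}\label{umbilic}
There is a function $\chi$ such that $D_ue=\chi(u-\ip ue e)$.
\end{lemma}
\begin{proof}
Write $\nabla^\nu=D+A^\nu$ for $\nu=1,2$. By Theorem \ref{main2}, $A^\nu_{ijk}=-\frac12\psi_{x^ix^jx^k}$ in the corresponding chart, so $A^\nu$ is totally symmetric. The self-adjoint part of the curvature of $\nabla^\nu$ is $(D_uA^\nu)_v-(D_vA^\nu)_u$, and it vanishes. Hence $DK$ is a totally symmetric $4$-tensor.

Let $z,z'\perp e$ be orthonormal. By (\ref{T}),
\begin{align*}
(D_uK)(e,e,e)&=u(\lambda),&(D_uK)(e,e,z)&=\lambda(1-2\mu)\ip{D_ue}z,\\
(D_uK)(e,z,z)&=\mu\,u(\lambda),&(D_uK)(z,z,z)&=3\lambda\mu\ip{D_ue}z,
\end{align*}
and $(D_uK)(z',z,z)=\lambda\mu\ip{D_ue}{z'}$. Symmetry gives
$$\lambda(1-2\mu)\ip{D_ee}z=z(\lambda)=3\lambda\ip{D_ee}z,$$
so $D_ee=0$. This suffices when $n=2$. When $n\geq3$, symmetry also gives $3\ip{D_{z'}e}z=\ip{D_ze}{z'}$. Exchanging $z$ and $z'$ shows that both sides vanish. So every $z\perp e$ is an eigenvector of $De$.
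\end{proof}

\begin{lemma}
$\nabla^\nu=D+3\chi T_{1/3}+s_\nu T_\mu$ for smooth functions $s_1,s_2$ with $s_2-s_1=\lambda$.
\end{lemma}
\begin{proof}
The connection $D^0_uv=D_uv-\chi(\ip ve u-\ip uv e)$ preserves $\bar a$ and $e$. So $D^0\rho=0$ by Lemma \ref{smooth}. The torsion-free connection $\nabla^0=D+3\chi T_{1/3}$ can be written as
$$\nabla^0_uv=D^0_uv+\chi\big(\ip ue v+2\ip ve u\big).$$
When $\eta(u)=0$, this gives $\nabla^0_u\rho=\chi\ip ue\{\eta_k\rho_{\eta_k}+(n+2)\rho\}=0$. Thus $\nabla^0$ is compatible, and $\nabla^\nu-\nabla^0$ is a multiple of $T_\mu$ by Theorem \ref{sol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Take a local unit field $z\perp e$ with $D_ez=0$, so that $[e,z]=-\chi z$. For $\nabla=\nabla^\nu$ and $s=s_\nu$,
$$\nabla_ee=(3\chi+s)e,\quad\nabla_ez=(\chi+\mu s)z,\quad\nabla_ze=(2\chi+\mu s)z,\quad\ip{\nabla_zz}e=\mu s,$$
and $\nabla_e$ preserves $e^\perp$. Let a prime denote the derivative along $e$. The flatness conditions $\ip{R(e,z)z}e=0$ and $\ip{R(e,z)e}z=0$ read
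$$s'=-s\{3\chi+(1-\mu)s\},\qquad(2\chi+\mu s)'=(2\chi+\mu s)\{\chi+(1-\mu)s\}.$$
Put $\sigma_\nu=(1-\mu)s_\nu$ and $m=1+1/\mu$. Then $3\leq m<4$ by Theorem \ref{sol}, and the equations become
$$\sigma_\nu'=-3\chi\sigma_\nu-\sigma_\nu^2,\qquad\sigma_\nu^2+m\chi\sigma_\nu+(m-2)(\chi^2-\chi')=0.$$
Since $\sigma_1\neq\sigma_2$, the second equation gives
$$\sigma_1+\sigma_2=-m\chi,\qquad\sigma_1\sigma_2=(m-2)(\chi^2-\chi').$$
Summing the first over $\nu$ gives $-m\chi'=m(3-m)\chi^2+2\sigma_1\sigma_2$. Eliminating $\chi'$ and dividing by $4-m$, we obtain $\sigma_1\sigma_2=m(m-2)\chi^2$. Therefore
$$0<(\sigma_1-\sigma_2)^2=m(8-3m)\chi^2\leq0.$$
This contradiction shows that $\nabla^1=\nabla^2$ on $U$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{s6}
Let $M$ be closed and connected, and let $F$ be locally dually flat with $U\neq\emptyset$. Patch the flat connections of adapted charts by a partition of unity. We get a compatible torsion-free connection $\nabla$ on $M$, which is flat on $U$ by Theorem \ref{main3}. Geodesics and parallel transport below refer to $\nabla$. The letters $c,C$ denote positive constants.

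Fix a smooth Riemannian metric $|\cdot|$ on $M$. A parallel field $u\neq0$ along a curve $\xi$ satisfies $|(\log|u|)^{\textstyle\cdot}|\leq C|\dot\xi|$. So parallel transport along curves of bounded length is uniformly bounded, and $1/|\dot\xi|$ is $C$-Lipschitz along nonconstant geodesics. For a geodesic with unit initial speed and maximal interval $[0,T)$, it follows that
\begin{equation}\label{speed}
|\dot\xi(t)|\geq\frac1{1+Ct},\qquad\mbox{and}\qquad|\dot\xi(t)|\geq\frac1{C(T-t)}\quad\mbox{if }T<\infty.
\end{equation}

Fix $o\in U$ and let $V=T_oM$, with Euclidean norm $\|\cdot\|$. Let $\Omega\subseteq V$ be the open star-shaped domain of $\exp=\exp_o$. For $x\in\Omega$, let $P_x$ be the parallel transport along $\exp(tx)$, $0\leq t\leq1$. Put
$$|u|_x:=|P_xu|\quad(u\in V),\qquad\theta=\theta(x):=x/\|x\|.$$
Thus $|\theta|_x$ is the speed in (\ref{speed}) at time $\|x\|$. If $\theta$ ranges over a compact set of active vectors of $V$, then $N(\theta,u)\geq c\|u\wedge\theta\|^3$. For such $x$, Lemma \ref{transport} and (\ref{Nbound}) give the basic estimate
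\begin{equation}\label{key}
|u|_x\geq c\,|\theta|_x^{1/3}\,\|u\wedge\theta\|\qquad(u\in V).
\end{equation}

\begin{lemma}\label{convex}
Let $W$ be $V$ or an open convex cone in $V\setminus\{0\}$. Suppose that $\exp(\Omega\cap W)\subseteq U$. Then $\exp$ is an affine local diffeomorphism on $\Omega\cap W$, and the following hold.
\begin{enumerate}[(1)]
\item $\Omega\cap W$ is convex.
\item $|\theta|_x\to\infty$ as $x\in\Omega$ tends to a point of $W\cap\partial\Omega$.
\item If $\xi:[0,1]\to M$ is smooth and $x:[0,1)\to\Omega\cap W$ is a lift of it, then $x(s)$ has a limit as $s\to1$. If the limit lies in $W$, then it lies in $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
The geodesics in question stay in the flat manifold $U$. So $\exp$ is affine with differential $P_x$, both on $\Omega\cap W$ and near $0$. The pull-back of $L$, still denoted by $L$, satisfies (\ref{john}) there. Define
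$$\mathcal D(x):=\int_0^1(1-t)L(tx,x)\ud t.$$
By (\ref{john}) and homogeneity, $\frac{\mathrm d}{\mathrm dt}L_{y^i}(tx,x)=2L_{x^i}$ and $\frac{\mathrm d}{\mathrm dt}L_{y^iy^j}(tx,x)=L_{x^jy^i}$. Integrating by parts, we get for $x\neq0$
\begin{equation}\label{D}
\mathcal D_{x^i}=\frac12\int_0^1L_{y^i}(tx,x)\ud t,\qquad\mathcal D_{x^ix^j}=\frac12L_{y^iy^j}(x,x).
\end{equation}
So $\mathcal D$ is locally convex away from $0$. The function $\mathcal D(sx)=\int_0^s(s-t)L(tx,x)\ud t$ increases with $s$. By (\ref{speed}) it tends to infinity if the ray leaves $\Omega$. Consequently $\mathcal D(x_j)\to\infty$ whenever $x_j\to x\in W\setminus\Omega$, because $\liminf\mathcal D(x_j)\geq\mathcal D(sx)$ for every $s>0$ with $sx\in\Omega$.

(1) Let $x,x'\in\Omega\cap W$. We may assume $0\notin[x,x']$. The set of $s\in(0,1]$ with $[sx,sx']\subset\Omega$ is open and nonempty. It is also closed, since $\mathcal D\leq\max\{\mathcal D(x),\mathcal D(x')\}$ on these segments. So it contains $1$.

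(2) If $p\in W\cap\partial\Omega$, then $[0,p)\subset\Omega$ by (1). For $0<s<1$ we have $1/|\theta|_x\leq1/|\theta|_{sx}+C(1-s)\|x\|$. Let $x\to p$, apply (\ref{speed}) at $sp$, and let $s\to1$.

(3) The frame $P_{x(s)}$ is parallel along $\xi$, so it is bounded together with its inverse. Hence $\dot x=P_x^{-1}\dot\xi$ is bounded and the limit exists. If the limit is not $0$, then (\ref{D}) shows that $\Hess\mathcal D$, and hence $\mathcal D$, is bounded along the end of the lift. So the limit is not in $W\setminus\Omega$.
\end{proof}

\begin{lemma}
$U=M$.
\end{lemma}
\begin{proof}
Take an active unit vector $y_0\in V$ and a convex open circular cone $W$ around it, such that all nonzero vectors of $\overline W$ are active. By Lemma \ref{transport}, Lemma \ref{convex} applies to $W$. Let $W'$ be the open cone with the same axis and half the aperture. Let $x_j=t_jy_0$, where $t_j$ increases to the maximal time of the geodesic $\exp(ty_0)$. By (\ref{speed}), $\|x_j\|+|y_0|_{x_j}\to\infty$.

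Given $q\in M$, join $\exp x_j$ to $q$ by smooth curves of uniformly bounded length. Lift them, starting at $x_j$, for as long as the lifts stay in $\Omega\cap W'$. The lifts eventually avoid any given compact subset of $\Omega$. Otherwise, along a subsequence, $P_x$ and $P_x^{-1}$ would be uniformly bounded on the lifts, and so would be $\|x_j\|$ and $|y_0|_{x_j}$.

By (\ref{speed}) and Lemma \ref{convex}(2), the function $w(x):=\|x\|\,|\theta|_x^{1/3}$ therefore tends to infinity uniformly on the lifts. By (\ref{key}),
$$\|\mathrm d\theta(u)\|=\frac{\|u\wedge\theta\|}{\|x\|}\leq\frac{C|u|_x}{w(x)}.$$
So the total variation of $\theta$ along the $j$-th lift tends to zero. For large $j$ this lift stays away from $\partial W'$, and by Lemma \ref{convex}(3) it covers the whole curve. Hence $q\in\exp(\Omega\cap W)\subseteq U$.
\end{proof}

Now Lemma \ref{convex} applies with $W=V$. Thus $\Omega$ is convex and $\exp:\Omega\to M$ is a covering. We have $M=\Omega/\Gamma$, where $\Gamma$ is a group of affine transformations acting freely, properly and cocompactly. By Theorem \ref{main2}, the lift of $\bar a$ is $\Hess\psi$ for a $C^2$ function $\psi$ on $\Omega$. By compactness,
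$$c|u|_x^2\leq\bar a_x(u,u)\leq C|u|_x^2.$$
We normalize $\psi(0)=0$ and $\mathrm d\psi(0)=0$, so that $\psi\geq0$. For $\gamma\in\Gamma$, the function $\psi\circ\gamma-\psi$ is affine.

\begin{lemma}
$\Omega=V$.
\end{lemma}
\begin{proof}
Otherwise $\Omega$ lies in a half-space. As the active cone is open and symmetric, a nonempty open set of active rays meets $\partial\Omega$. Let $E$ be the largest linear subspace with $\Omega+E=\Omega$.

Suppose that $E=0$. By Vey's theorem $\Omega$ is a cone. Its vertex $v$ is fixed by $\Gamma$, so the field $x-v$ descends to $M$ and $|x-v|_x$ is bounded. Take an active $p\in\partial\Omega$ with $p\wedge v\neq0$, and let $x\to p$ along its ray. Then (\ref{speed}) and (\ref{key}) give $|x-v|_x\to\infty$, a contradiction.

Suppose that $E\neq0$. Take an active $p\in\partial\Omega$, and note that $p\notin E$. Consider the points
$$x=(1-t)(p+z)\in\Omega,\qquad0<t\leq\tfrac12,\quad z\in E,\quad\|z\|\leq2\varepsilon,$$
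where $\varepsilon$ is so small that all $p+z$ are active. Since $p+z\in\partial\Omega$, (\ref{speed}) and (\ref{key}) give
\begin{equation}\label{E}
|a(p+z)+v|_x\geq c\,t^{-1/3}\|v\|\qquad(a\in\RR,\ v\in E).
\end{equation}
Let $X(x)=p+\zeta(x)$, with $\zeta\in E$, be the vector of $p+E$ which is $\bar a_x$-orthogonal to $E$. The seminorms
$$\nu_x(u):=\inf\{1/s:s>0,\ x\pm su\in\Omega\}$$
are continuous, $\Gamma$-invariant and have kernel $E$. By cocompactness, $|u|_x\leq C\nu_x(u)$ for all $u$ which are $\bar a_x$-orthogonal to $E$. Hence $|X|_x\leq C\nu_x(p)\leq C/t$, and (\ref{E}) gives $\|\zeta-z\|\leq Ct^{-2/3}$.

The integral curves of $-X$ can be parametrized by $t$, and they satisfy $\dot z=(z-\zeta)/(1-t)$. The bound $Ct^{-2/3}$ is integrable at $0$. So for small $t_0$ there are two integral curves $x_0(t),x_1(t)$, $0<t\leq t_0$, with $z_0(t_0)=0$ and $\|z_1(t_0)\|=\varepsilon$, along which $z$ varies by less than $\varepsilon/4$. Then $u=x_1-x_0$ lies in $E$, and $\varepsilon/4\leq\|u\|\leq2\varepsilon$.

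By the definition of $X$, $\mathrm d\psi|_E$ is constant along each curve. Hence the left side of
$$(\mathrm d\psi_{x_1}-\mathrm d\psi_{x_0})(u)=\int_0^1\bar a_{x_0+su}(u,u)\ud s$$
is bounded as $t\to0$. The right side is at least $ct^{-2/3}$ by (\ref{E}), again a contradiction.
\end{proof}

Every $x\in V$ is moved into a fixed compact set by some $\gamma\in\Gamma$. The linear part $A$ of this $\gamma$ satisfies
\begin{equation}\label{A}
c|u|_x\leq\|Au\|\leq C|u|_x.
\end{equation}
Since $\Gamma$ acts freely on $V$, $A$ has the eigenvalue $1$. Therefore
\begin{equation}\label{short}
\min_{\|u\|=1}|u|_x\leq C\qquad\mbox{for all }x\in V.
\end{equation}

\begin{lemma}\label{growth}
$\psi(x)\leq C(1+\|x\|^2)$.
\end{lemma}
\begin{proof}
Let $B_R$ be the closed ball of radius $R$ about $0$. Choose a basis of active vectors $y_i$ such that the convex hull of the $\pm y_i$ contains $B_1$. Fix $k\geq8\max\|y_i\|$ so large that all $\pm y_i+z$ with $\|z\|\leq1/(2k)$ are active. By induction it suffices to show that, for all large $\Lambda$ and all $R>0$,
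$$\psi\leq\Lambda R^2\ \mbox{ on }B_R\quad\Longrightarrow\quad\psi\leq\Lambda k^2R^2\ \mbox{ on }B_{kR}.$$

Suppose that this fails, and put $\varphi(x)=\psi(Rx)/(\Lambda R^2)$. Then $\varphi$ is convex and nonnegative, $\varphi\leq1$ on $B_1$, and $\varphi(ky)>k^2$ for some $y=\pm y_i$. Since $ky$ is the midpoint of $2ky+z$ and $-z$, we have $\varphi(2ky+z)\geq k^2$ for $\|z\|\leq1$. Put $t_1=1/\|y\|$. On the compact set
$$\mathcal B=\left\{t(y+z):\ \tfrac{t_1}2\leq t\leq2k,\ z\perp y,\ \|z\|\leq\tfrac1{2k}\right\}$$
consider the function
$$\phi=\frac{2t}{t_1}-1+\frac18\left(t-\frac{t_1}2\right)^2-4k^4\|z\|^2.$$
We have $\phi\leq k^2$ on the face $t=2k$ and $\phi\leq0$ on the rest of $\partial\mathcal B$, while $\phi(t_1y)>1$. So $\varphi-\phi$ attains its minimum at an interior point $x$. There $\bar a_{Rx}\geq\Lambda\Hess\phi(x)$.

The $t$-curves are rays and $\phi_{tt}=1/4$. Hence there is $c>0$, independent of $R$ and $\Lambda$, such that $\Hess\phi(u,u)\geq c$ on $\mathcal B$ for all unit vectors $u$ with $\|u\wedge\theta\|\leq c$. These vectors, which include $\theta$, satisfy $|u|_{Rx}\geq c'\Lambda^{1/2}$. By (\ref{key}), all other unit vectors satisfy $|u|_{Rx}\geq c''\Lambda^{1/6}$. For large $\Lambda$ this contradicts (\ref{short}).
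\end{proof}

\begin{lemma}\label{bieb}
The linear parts of $\Gamma$ preserve an inner product.
\end{lemma}
\begin{proof}
By Lemma \ref{growth} and convexity, $\|\mathrm d\psi_x\|\leq C(1+\|x\|)$. The function
$$q(v):=\limsup_{t\to\infty}\frac{\psi(tv)+\psi(-tv)}{t^2}$$
is finite, convex, even and homogeneous of degree two, so $\sqrt q$ is a seminorm. If $\gamma\in\Gamma$ has linear part $A$, then $\psi(tAv)=\psi(\gamma(tv))+O(|t|)=\psi(tv)+O(|t|)$. Thus $q$ is invariant under the linear parts. It is enough to show that its kernel $Z$ is zero, since the linear parts then lie in a compact group.

Suppose that $Z\neq0$. By convexity, $\psi=o(\|x\|^2)$ on $Z$. For each $\varepsilon>0$, the restriction of $\psi-\varepsilon\|x\|^2$ to $Z$ has a maximum point, at which $\bar a(v,v)\leq2\varepsilon\|v\|^2$ for $v\in Z$. By (\ref{A}), some $\gamma\in\Gamma$ has linear part $A$ with $\|A|_Z\|\leq1/2$. As $A$ acts isometrically on $V/Z$, its positive powers are bounded. Hence $x_j:=\gamma^j(0)=O(j)$. For $0\neq v\in Z$,
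$$0<\psi(v)+\psi(-v)=\psi(x_j+A^jv)+\psi(x_j-A^jv)-2\psi(x_j)=O(j2^{-j}),$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{bieb}, $M=V/\Gamma$ is a Euclidean space form. By Bieberbach's theorem, the translations in $\Gamma$ form a lattice $\Gamma_0$. The linear coordinates of $V$ are adapted, so (\ref{h}) holds on all of $V$, and $h(\eta,\cdot)$ is periodic under $\eta(\Gamma_0)$. Since $n\geq2$, this subgroup is dense in $\RR$ for a dense set of $\eta$. Hence $\rho$ does not depend on $x$.

Let $F_0^2(y)$ be the average of $L(x,y)$ over the torus $V/\Gamma_0$. Then $F_0$ is a Minkowski norm invariant under the linear parts of $\Gamma$, and it has the same $\rho$ as $F$. So $F_0$ is not Euclidean and, as in Lemma \ref{rho},
$$L-F_0^2=b_{ij}(x)y^iy^j.$$
The symmetric tensor $b_{ij}$ is periodic with mean zero, and $\partial_kb_{ij}$ is totally symmetric by (\ref{john}). Its Fourier coefficient at a frequency $\omega\neq0$ is therefore a multiple of $\omega_i\omega_j$. Thus $b_{ij}=f_{x^ix^j}$ for a unique smooth periodic $f$ of mean zero. By uniqueness, $f$ is $\Gamma$-invariant.

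Conversely, every metric of the form (\ref{normal}) satisfies (\ref{john}).
\end{proof}

\section{Some explicit examples}\label{s7}

\begin{example}
Let $\RR^n/\Gamma$ be any compact Euclidean space form. Its group of linear parts is finite. So there is a smooth invariant function $\varphi\not\equiv0$ on $S^{n-1}$ which vanishes on an open set. For any smooth $\Gamma$-invariant $f$ and small $\varepsilon\neq0$,
$$F=\sqrt{|y|^2\{1+\varepsilon\varphi(y/|y|)\}+\varepsilon f_{x^ix^j}y^iy^j}$$
is a non-Riemannian dually flat Finsler metric. Hence every manifold allowed by Theorem \ref{main1} occurs.
\end{example}

\begin{example}
Suppose that the metric (\ref{normal}) is a Randers metric $\alpha+\beta$. The odd part $2\alpha\beta$ of $F^2$ is nonzero and independent of $x$. So in suitable linear coordinates $\alpha=u(x)|y|$ and $\beta=by^1/u(x)$, with $b$ constant. The even part $u^2|y|^2+b^2u^{-2}(y^1)^2$ satisfies (\ref{john}). This gives $u_{x^1}=0$ and $(u^2+b^2u^{-2})_{x^j}=0$ for $j\geq2$. Hence $u$ is constant and $F$ is locally Minkowskian.
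\end{example}

\begin{example}
Write $x=(x^1,x')$. On the domain $r:=x^1-\frac12|x'|^2>0$, put
$$\beta=\frac{\mathrm dr}{r},\qquad\alpha=\sqrt{\beta^2+\frac{2|y'|^2}r},\qquad F=\sqrt{\alpha^2+2\varepsilon\alpha\beta+\beta^2}.$$
Metrics of this type appear in \cite{Yu2}. Here $\alpha^2+\beta^2=\Hess(-2\log r)$. The metric $\alpha$ is a multiple of the Hilbert metric of the paraboloid, so it satisfies Hamel's equation $\alpha_{x^ky^l}y^k=\alpha_{x^l}$. Also $\alpha_{x^k}y^k=-\alpha\beta$. Therefore $(\alpha\beta)_{y^l}=-2\alpha_{x^l}$, and $F$ is dually flat. (This passage from Hamel's equation to (\ref{df}) is known from work of L. Huang, H. Liu and X. Mo.)

The affine automorphisms of the domain act transitively and preserve $\alpha$ and $\beta$. So for small $\varepsilon\neq0$, $F$ is a complete homogeneous Finsler metric which is nowhere Riemannian. The odd part of $F^2$ depends on $x$. By Theorem \ref{main3}, $F$ is not of the form (\ref{normal}) in any coordinate system.
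\end{example}

\begin{example}\label{ex4}
For small $\varepsilon\neq0$, consider the Minkowski norm
$$F^2=|y|^2+\varepsilon y^1\sqrt{(y^1)^2+2|y'|^2}.$$
Let $K=T_{2/5}$ be formed with the standard inner product and $e=(1,0,\dots,0)$. A direct computation shows that $K_y$ commutes with $(L_{y^iy^j})$, and the Fourier transform of this identity gives (\ref{K}). So the exceptional norms of Theorem \ref{sol} exist, and Theorem \ref{main3} cannot be proved within a single tangent space.
\end{example}

\end{document}
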